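\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\ps}{\oplus}
\newcommand{\ns}{\ominus}
\newcommand{\Res}{\operatorname*{Res}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{\bf A short proof of the percolation transition for spin clusters in the Infinite Ising Planar Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Albenque and Ménard proved that the root spin cluster of the Infinite Ising Planar Triangulation is infinite with positive probability exactly below the critical temperature. They also computed this probability and showed that its critical exponent is $1/4$. Their argument relies on extensive computer algebra.

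We give a short proof of this theorem, including the explicit formula and the constant in front of the power law, in which every computation is done by hand. The main observation is that the percolation probability is a residue, located at an endpoint of the cut of the disk generating function. The phase transition is the appearance of the corresponding pole. The only result on the model that we take for granted is the existence of the local limit.

\bigskip
\noindent{\bf MSC 2010 Classification:} 05A15, 60C05, 60K35, 82B44.
\end{abstract}

\section{Introduction}

Random planar maps carrying a model of statistical physics are discrete versions of two-dimensional quantum gravity with matter, and the Ising model is one of the basic examples. Its partition function has a phase transition, which was analyzed by Boulatov and Kazakov~\cite{BK} and later, by combinatorial methods, by Bernardi and Bousquet-Mélou~\cite{BBM}. On the probabilistic side, Albenque, Ménard and Schaeffer~\cite{AMS} constructed the local limit of large triangulations with spins on their vertices, called the Infinite Ising Planar Triangulation (IIPT). Chen and Turunen~\cite{CT} obtained local limits for triangulations of the disk with spins on their faces.

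The study of clusters on random triangulations began with Angel's work on Bernoulli percolation~\cite{Angel}. Bernardi, Curien and Miermont~\cite{BCM} approached it through the gasket decomposition of Borot, Bouttier and Guitter~\cite{BBGa,BBGb}, and Ménard~\cite{Men} used this approach to compute the site percolation probability. For the Ising model, Albenque and Ménard~\cite[Theorem~1.1]{AM} proved that an infinite spin cluster appears precisely at the critical point of the partition function, and they determined the probability that it contains the root.

Their proof starts from an algebraic equation obtained in~\cite{AMS} by Tutte's method of invariants. A rational parametrization of its solution is guessed by interpolation, and singular expansions are computed in two variables and three temperature regimes. This leads to an integral, which is evaluated in a computer algebra system, separately at high and at low temperature. The purpose of this paper is to prove the same theorem without these computations. The other results of~\cite{AM}, on tail exponents and looptrees, are not addressed here.

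\subsection{The model}

Maps are planar and rooted, and may have loops and multiple edges. A \emph{triangulation with spins} is a triangulation $\mathfrak t$ whose vertices are labeled $\ps$ or $\ns$. An edge is \emph{monochromatic} if its endpoints have the same spin, and \emph{frustrated} otherwise. Let $\mathcal T^\ps$ be the set of finite triangulations of the sphere with spins in which both ends of the root edge are $\ps$. The \emph{root spin cluster} $\mathfrak C$ is the connected component of the root in the map formed by the monochromatic edges.

Fix $\nu>0$. Let $\mathbb P_n^\nu$ be the law on the elements of $\mathcal T^\ps$ with $3n$ edges under which each monochromatic edge has weight $\nu$. We use the following result.

\begin{quote}
\cite[Theorem~1.1]{AMS} \emph{For every $\nu>0$, the laws $\mathbb P_n^\nu$ converge weakly for the local topology to a law $\mathbb P_\infty^\nu$ on infinite, locally finite triangulations with spins.}
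\end{quote}
In~\cite{AMS} the spins at the root are free. Our version follows by conditioning on a local event. This event has probability at least $1/6$ for every $n$, by rerooting and spin flip, because every triangle has a monochromatic side. The law $\mathbb P^\nu_\infty$ is that of the $\nu$-IIPT, and we set
\[
\theta(\nu)=\mathbb P_\infty^\nu\big(|V(\mathfrak C)|=\infty\big),\qquad \nu_c=1+1/\sqrt7 .
\]

\subsection{Main result}

\begin{theo}[Albenque and Ménard]\label{th:main}
The percolation probability of the $\nu$-IIPT is as follows.
\begin{itemize}
\item High and critical temperature. If $0<\nu\leq\nu_c$, then $\theta(\nu)=0$.
\item Low temperature. If $\nu>\nu_c$, let $r$ be the unique solution in $(0,1)$ of
\begin{equation}\label{eq:nur}
(\nu-1)^2=\frac{(1+r)^3}{(1-r)^2(7-r)},
\end{equation}
and set $A=\dfrac{(3-r)^{3/2}}{2\sqrt{1+r}}$, $B=\dfrac{2r^{3/2}}{1+r}$ and $N=\dfrac{2\nu(1+r)}{\nu-1}$. Then
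\begin{equation}\label{eq:theta}
\theta(\nu)=\frac{r^{1/4}}2\,\sqrt{\frac{(3+r)(A-B)}{1-r^2}}\cdot
\frac{N-A-3B}{N-4+\frac{(1-r)(1+6r+r^2)}{(1+r)^2}}\;>0 .
\end{equation}
\end{itemize}
Moreover, $\theta(\nu)\sim\kappa\,(\nu-\nu_c)^{1/4}$ as $\nu\to\nu_c^+$, where
\[
\kappa=\frac{3^{3/4}\,7^{3/8}}{2^{11/4}}\cdot\frac{4+4\sqrt7-3\sqrt3}{2\sqrt7-1}\approx1.5376 .
\]
\end{theo}

The constant $\kappa$ is that of~\cite{AM}, and \eqref{eq:theta} is a factorized form of their formula. Appendix~\ref{sec:compare} gives the correspondence.

\subsection{General strategy and organization of the paper}

\paragraph{Gasket decomposition.} Section~\ref{sec:prelim} recalls the decomposition of~\cite{BBGa,BBGb,BCM}. It gives a recursion that determines the generating function $W$ of triangulations with a monochromatic boundary.

\paragraph{Enumerative results.} In Section~\ref{sec:enum} we solve this recursion with two rational functions $X$ and $Y$. The verification goes through the linear equation
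\[
W(x+i0)+W(x-i0)+W(\nu-x)=x-x^2
\]
on the cut $[a,b]$ of $W$. This is the classical equation of the $O(n)$ model at $n=1$, see~\cite{Kostov,EZJ,EK,BBGb}, whose solution is known to be algebraic. Up to a change of variables, our parametrization is that of~\cite[Theorem~23]{BBM} and~\cite[Theorem~3.1]{AM}, and its reflection symmetry was noticed in~\cite[Section~6.2]{AM}. We use this symmetry throughout. Together with a Jacobian identity, of a kind familiar from matrix models, it gives the dominant singular part $H$ of $W$ by one formula for all temperatures.

\paragraph{Infinite volume setting.} In Section~\ref{sec:iipt} we write $1-\theta(\nu)$ as an integral of $H(\nu-x)$ over $[a,b]$. The idea of this step, which is to sum over clusters with a marked face, comes from~\cite[Proposition~6.2]{AM} and~\cite{Men}. We reach the integral by Abel summation, so that no coefficient asymptotics are needed. The new point is its evaluation. The function $H$ solves the homogeneous version of the equation above, which turns the integral into a contour integral. The residue at infinity contributes $1$, and the residue at $b$ contributes $-\theta(\nu)$.

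\section{Preliminaries}\label{sec:prelim}

\subsection{Generating series}

We give a triangulation with spins the weight $s$ per vertex and $\nu^{-1}$ per frustrated edge. Let $\mathcal Z(s)$ be the total weight of $\mathcal T^\ps$, and $\mathcal Z_{\mathfrak m}(s)$ the total weight of its elements with $\mathfrak C=\mathfrak m$. A triangulation with $3n$ edges has $n+2$ vertices, so
\begin{equation}\label{eq:Pn}
\mathbb P_n^\nu(\mathfrak C=\mathfrak m)=\frac{[s^{n+2}]\mathcal Z_{\mathfrak m}}{[s^{n+2}]\mathcal Z}.
\end{equation}

Let $\mathcal M_\ell$ be the set of maps whose root face has degree $\ell$. The other faces are called \emph{inner}. Let $Q_\ell(s)$ be the total weight of the maps of $\mathcal M_\ell$ with spins whose inner faces are triangles and whose boundary vertices are all $\ps$. The boundary need not be simple, and $Q_0=s$. With $v$ vertices, such a map has $2(v-1)-\ell$ inner faces and $3(v-1)-\ell$ edges. In particular $Q_\ell=O(s^{1+\ell/2})$ as a formal series.

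Opening the root edge into a face of degree $2$ is a bijection from the maps with at least one edge onto $\mathcal M_2$ minus the map made of one edge and two vertices. Hence $Q_2=s^2+\mathcal Z$. Finally, set
\begin{equation}\label{eq:q}
W(x)=\sum_{\ell\geq0}\frac{Q_\ell}{x^{\ell+1}},\qquad
q_k=\mathbf 1_{k=3}+\sum_{\ell\geq0}\binom{k+\ell-1}{\ell}\nu^{-k-\ell}Q_\ell\quad(k\geq1),
\end{equation}
so that $\sum_{k\geq1}q_kx^{k-1}=x^2+W(\nu-x)$.

\subsection{Gasket decomposition}

\begin{lemm}\label{lem:gasket}
For every map $\mathfrak m$ with at least one edge, and for every $\ell\geq0$,
\begin{equation}\label{eq:gasket}
\mathcal Z_{\mathfrak m}=s^{|V(\mathfrak m)|}\prod_{f\text{ face of }\mathfrak m}q_{\deg f},
\qquad
Q_\ell=\sum_{\mathfrak m\in\mathcal M_\ell}s^{|V(\mathfrak m)|}\prod_{f\text{ inner face of }\mathfrak m}q_{\deg f}.
\end{equation}
\end{lemm}

\begin{proof}
We recall the argument of~\cite[Section~2]{BBGb} and~\cite[Section~2.2]{BCM}. Consider a face $f$ of degree $k$ of the root spin cluster, which is an inner face in the second identity. Either $f$ is a triangle of the original map, or it contains further edges.

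In the latter case, every edge inside $f$ that touches its contour is frustrated, since it would otherwise belong to the cluster. The triangles touching the contour therefore form a ring. In this ring, $k$ triangles rest on a side of $f$, and some number $\ell\geq0$ of triangles have two $\ns$ corners. The ring has $k+\ell$ frustrated edges. Read from the triangle on a fixed side of $f$, it is one of $\binom{k+\ell-1}{\ell}$ words. It surrounds an arbitrary triangulation with a $\ns$ boundary of length $\ell$, rooted by means of the same triangle. By spin flip, the fillings of $f$ thus have total weight $q_k$. The fillings of distinct faces can be chosen independently.
\end{proof}

Removing the root edge of $\mathfrak m$ in the second identity gives Tutte's equation~\cite{Tutte}:
\begin{equation}\label{eq:tutte}
Q_\ell=\sum_{i+j=\ell-2}Q_iQ_j+\sum_{k\geq1}q_k\,Q_{\ell+k-2}\qquad(\ell\geq1).
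\end{equation}

\begin{lemm}\label{lem:unique}
The system \eqref{eq:q}, \eqref{eq:tutte} has only one solution in formal power series in $s$ with $Q_0=s$ and $Q_\ell=O(s^{1+\ell/2})$.
\end{lemm}

\begin{proof}
Give the coefficient $[s^v]Q_\ell$ the rank $3(v-1)-\ell$. Coefficients of negative rank vanish. After substituting \eqref{eq:q} in \eqref{eq:tutte}, the ranks of the factors in each term on the right add up to less than the rank on the left. The coefficients are thus determined by induction on the rank.
\end{proof}

\section{Enumerative results}\label{sec:enum}

\subsection{A rational parametrization and its critical point}

Write $\mu=\nu-1>-1$ and $\alpha_0=\max(0,\mu/2)$. For $\alpha>\alpha_0$, define $\gamma=\gamma(\alpha)$ by
\begin{equation}\label{eq:gamma}
(2\alpha-\mu)^2+2\alpha\gamma\,(4\alpha-\mu)=1 .
\end{equation}
Then $\gamma>0$ on $(\alpha_0,\nu/2)$ and $\gamma(\nu/2)=0$. Set
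\[
X(z)=\frac\nu2-\alpha z-\frac{\alpha\gamma z}{z^2-1},\qquad
Y(z)=\frac{1-\mu^2}4+\mu\alpha\Big(z+\frac{\gamma}{z+1}\Big)-\alpha^2(z^2+2\gamma).
\]
Relation \eqref{eq:gamma} says that $Y(1)=0$. We have $X(-z)=\nu-X(z)$, and expanding $X-X^2$ gives
\begin{equation}\label{eq:E}
Y=X-X^2+E,\qquad E(z)=\frac{\alpha\gamma(2\alpha-\mu)}{z^2-1}+\frac{\alpha^2\gamma^2z^2}{(z^2-1)^2}.
\end{equation}
The function $E$ is even and is $O(z^{-2})$ at infinity.

When $\gamma\neq0$, the function $X$ has a simple pole at $1$. Let $\zeta(x)$ be its local inverse with $\zeta(\infty)=1$. Our candidate for $W$ is $\widehat W(x)=Y(\zeta(x))$. It satisfies $\widehat W(x)=s(\alpha)/x+O(x^{-2})$, where
\[
s(\alpha)=-\frac{\alpha\gamma}{2}\,Y'(1)=\alpha^2\gamma\Big(\alpha-\frac\mu2+\frac{\mu\gamma}8\Big).
\]
From now on, $\partial$ denotes the derivative in $\alpha$ at fixed $z$ or $x$, with $\gamma=\gamma(\alpha)$. Differentiating \eqref{eq:gamma} gives
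\begin{equation}\label{eq:dgamma}
\partial(\alpha\gamma)=-\frac{2(2\alpha-\mu)+4\alpha\gamma}{4\alpha-\mu}.
\end{equation}

\begin{lemm}\label{lem:jacobian}
We have $\partial\widehat W=\Omega\,\partial s$, where
\begin{equation}\label{eq:Omega}
\Omega(x)=\frac{-2}{(\zeta^2-1)X'(\zeta)}=\frac{d}{dx}\log\frac{\zeta+1}{\zeta-1}.
\end{equation}
Moreover, with $D=(2\alpha-\mu)^2-\alpha\gamma\mu$,
\[
\partial s=-\frac{\alpha(1-\gamma)D}{4\alpha-\mu}.
\]
\end{lemm}

\begin{proof}
By the chain rule and \eqref{eq:E},
\[
J(z):=X'(z)\,(\partial\widehat W)(X(z))=X'\partial Y-Y'\partial X=X'\partial E-E'\partial X .
\]
The last expression is an even rational function, is $O(z^{-2})$ at infinity, and has no poles other than $\pm1$. Since $\partial\widehat W=\partial s/x+O(x^{-2})$, the pole at $1$ is simple with residue $-\partial s$. Hence $J=-2\,\partial s/(z^2-1)$, which is the first claim. At $z=0$ this reads
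\[
2\,\partial s=X'(0)\,\partial E(0)=\alpha(1-\gamma)\,\partial\big(\alpha\gamma(2\alpha-\mu)\big).
\]
By \eqref{eq:dgamma}, the last derivative equals $-2D/(4\alpha-\mu)$.
\end{proof}

At $\alpha=\nu/2$ we have $\gamma=0$ and $D=1$. As $\alpha\downarrow\alpha_0$, either $\mu\leq0$ and $\gamma\to\infty$, or $\mu>0$ and $D$ has a negative limit. So $(1-\gamma)D$ has a largest zero $\alpha_c$ in $(\alpha_0,\nu/2)$, and $\gamma<1$ and $D>0$ on $(\alpha_c,\nu/2]$. Set $s_c=s(\alpha_c)$. Then $\alpha\mapsto s(\alpha)$ is a decreasing bijection from $[\alpha_c,\nu/2]$ onto $[0,s_c]$, and its inverse is analytic on $[0,s_c)$. We use $s$ and $\alpha$ interchangeably, and denote derivatives in $s$ by dots.

For $\alpha\in[\alpha_c,\nu/2)$, define $r\in[0,1)$ and $\bar r>1$ by
\[
\gamma=\frac{(1-r)^2}{1+r},\qquad \bar r=\frac{3-r}{1+r}.
\]
Then $r+\bar r=2+\gamma$ and $r\bar r=1-\gamma$, and we get the factorizations
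\begin{equation}\label{eq:factor}
X'(z)=-\alpha\,\frac{(z^2-r)(z^2-\bar r)}{(z^2-1)^2},\qquad
D=\frac{\big((1+r)\alpha-\mu\big)\big(4\alpha-(1+r)\mu\big)}{1+r}.
\end{equation}
The second factor of $D$ is positive because $\alpha>\alpha_0$.

\begin{lemm}\label{lem:critical}
Take $\alpha=\alpha_c$. If $\nu\leq\nu_c$, then $r=0$. If $\nu>\nu_c$, then $r>0$, $\alpha=\mu/(1+r)$ and \eqref{eq:nur} holds. In both cases $\partial(\alpha\gamma)=1-\bar r$.
\end{lemm}

\begin{proof}
If $r>0$, then $D=0$, so $\mu=(1+r)\alpha>0$. Substituting this in \eqref{eq:gamma} gives \eqref{eq:nur}. The right-hand side of \eqref{eq:nur} increases from $1/7$ to $\infty$ on $[0,1)$, so $\nu>\nu_c$.

If $r=0$, then $\gamma=1$, and $D\geq0$ gives $\alpha\geq\mu$. Either $\mu\leq0$, or \eqref{eq:gamma} yields $1\geq\mu^2+6\mu^2$. In both cases $\nu\leq\nu_c$.

Finally, substituting $\mu=(1+r)\alpha$ or $\gamma=1$ in \eqref{eq:dgamma} gives $-2(1-r)/(1+r)=1-\bar r$.
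\end{proof}

\subsection{The disk generating function}

For $\alpha\in[\alpha_c,\nu/2)$, with $A$ and $B$ the functions of $r$ in Theorem~\ref{th:main}, set
\begin{equation}\label{eq:ab}
a=X(\sqrt{\bar r})=\frac\nu2-\alpha A,\qquad b=X(\sqrt r)=\frac\nu2-\alpha B .
\end{equation}
Since $A>1>B\geq0$, we have $a<b\leq\nu/2$. Both $a$ and $b$ tend to $0$ as $s\to0$. We write $R(x)=\sqrt{(x-a)(x-b)}$ for the branch on $\mathbb C\setminus[a,b]$ with $R(x)\sim x$ at infinity.

\begin{lemm}\label{lem:cut}
The function $\zeta$ extends holomorphically to $\mathbb C\setminus[a,b]$, and tends to $\sqrt{\bar r}$ at $a$ and to $\sqrt r$ at $b$. For $x\in(a,b)$, the solutions of $X(z)=x$ are $\zeta(x+i0)$, $\zeta(x-i0)$ and $-\zeta(\nu-x)$, and
\begin{equation}\label{eq:linear}
\widehat W(x+i0)+\widehat W(x-i0)+\widehat W(\nu-x)=x-x^2 .
\end{equation}
\end{lemm}

\begin{proof}
The equation $X(z)=x$ is a cubic in $z$ with leading coefficient $\alpha$, and $\pm1$ are never roots. The critical values $a,b,\nu-b,\nu-a$ of $X$ are real, so $\zeta$ extends to both open half-planes. By \eqref{eq:factor}, $X$ maps $(\sqrt r,1)$ onto $(b,\infty)$ and $(1,\sqrt{\bar r})$ onto $(-\infty,a)$, with positive derivative. This proves the first assertion.

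By symmetry, $-\zeta(\nu-x)$ is a second branch of the inverse of $X$, and it is real on $(a,b)$. For $x\in(a,b)$ the three roots are simple, and the sign of $X'$ shows that only one of them is real. So $\zeta(x\pm i0)$ are the two conjugate roots.

Now let $T(x)=\sum_{X(z)=x}E(z)$. It is a rational function of $x$ without finite poles, hence a polynomial. As $E$ is even, \eqref{eq:E} gives
\[
E(\zeta(x))=\widehat W(x)-(x-x^2),\qquad E(-\zeta(\nu-x))=\widehat W(\nu-x)-\big((\nu-x)-(\nu-x)^2\big).
\]
When $x\to\infty$, the third root tends to infinity, and both $\widehat W$ and $E$ vanish at infinity. Therefore $T(x)=-(x-x^2)-((\nu-x)-(\nu-x)^2)$. Evaluating $T$ on $(a,b)$ gives \eqref{eq:linear}.
\end{proof}

Fix $\varepsilon=\min(1,\nu)/3$, and take $s>0$ so small that $[a,b]\subset(-\varepsilon,\varepsilon)$. Set
\begin{equation}\label{eq:M}
P(x)=x-x^2-\widehat W(\nu-x),\qquad M(x)=\frac{P(x)-2\widehat W(x)}{R(x)} .
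\end{equation}
The function $P$ is holomorphic on the disk $|x|\leq\varepsilon$. By \eqref{eq:linear}, the numerator and the denominator of $M$ both change sign across $(a,b)$. The numerator is bounded, so the singularities of $M$ at $a$ and $b$ are removable. Thus $M$ is holomorphic on $|x|\leq\varepsilon$ as well.

\begin{prop}\label{prop:W}
For $s\in(0,s_c]$ we have $|a|\leq b$, and for $|x|>b$,
\[
\sum_{\ell\geq0}Q_\ell\,x^{-\ell-1}=\widehat W(x),\qquad \sum_{\ell\geq0}\dot Q_\ell\,x^{-\ell-1}=\Omega(x).
\]
In particular $\dot Q_\ell=\Res_{z=1}2X(z)^\ell/(z^2-1)$.
\end{prop}

\begin{proof}
Write $\widehat W(x)=\sum_\ell\widehat Q_\ell x^{-\ell-1}$ near infinity, and define $\widehat q_k$ from $(\widehat Q_\ell)$ as in \eqref{eq:q}. For small $s>0$ we have $P(x)=x-\sum_k\widehat q_kx^{k-1}$, and
\[
\widehat W\,(P-\widehat W)=\tfrac14\big(P^2-M^2R^2\big)
\]
is holomorphic on $|x|\leq\varepsilon$. So the coefficient of $x^{-\ell}$ in the Laurent expansion of the left-hand side on $|x|=\varepsilon$ vanishes for $\ell\geq1$. This is exactly \eqref{eq:tutte} for $(\widehat Q_\ell)$.

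By the change of variable $x=X(z)$ and Lemma~\ref{lem:jacobian},
\[
\widehat Q_\ell=-\Res_{z=1}X^\ell\,YX',\qquad \frac{d\widehat Q_\ell}{ds}=\Res_{z=1}\frac{2X^\ell}{z^2-1}.
\]
Both are polynomials in $\alpha$ and $\gamma$, and the first vanishes at $s=0$. For small complex $s$ we have $\alpha=\nu/2+O(s)$ and $\gamma=O(s)$. Hence, for some constant $c$, we have $|X|\leq c|s|^{1/2}$ on the circle $|z-1|=|s|^{1/2}$. Bounding the second residue on this circle and integrating in $s$ gives $|\widehat Q_\ell|\leq2|s|(c|s|^{1/2})^\ell$. The sums in \eqref{eq:q} and \eqref{eq:tutte} thus converge normally near $s=0$, and the Taylor series of the $\widehat Q_\ell$ satisfy the assumptions of Lemma~\ref{lem:unique}. So $Q_\ell=\widehat Q_\ell$ near $0$.

Recall Pringsheim's theorem~\cite[Theorem~IV.6]{FS}: a power series with nonnegative coefficients is singular at its radius of convergence. Since $\widehat Q_\ell$ is analytic on $[0,s_c)$, the series $Q_\ell$ converges to it on this interval. The formulas for $Q_\ell$ and $\dot Q_\ell$ extend to $s_c$ by monotone convergence.

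Finally, $\Omega$ is holomorphic off $[a,b]$, and it is unbounded near $a$ and $b$, where $X'(\zeta)$ tends to $0$. Its coefficients $\dot Q_\ell$ are nonnegative. Pringsheim's theorem in the variable $1/x$ gives $|a|\leq b$, and both expansions converge for $|x|>b$.
\end{proof}

We no longer distinguish $W$ from $\widehat W$. By \eqref{eq:q}, the series $q_k$ converge on $[0,s_c]$, and $\sum_k\dot q_kx^{k-1}=\Omega(\nu-x)$ for $|x|<\nu/2$.

\subsection{The singular part}

At $\alpha=\alpha_c$, define $H=-\partial\Omega$, and write
\[
H(x)=\sum_{\ell\geq1}H_\ell\,x^{-\ell-1}\quad(|x|>b),\qquad H(\nu-x)=\sum_{k\geq1}\delta_k\,x^{k-1}\quad(|x|<\nu/2).
\]
This makes sense because $\zeta(x)$ is a simple root for $x\notin[a,b]$, so that $\Omega$ is jointly analytic in $(\alpha,x)$ near $(\alpha_c,x)$. The same holds at $x=\infty$. In particular $\dot Q_\ell$ and $\dot q_k$ are analytic functions of $\alpha$ at $\alpha_c$. Since $d/ds=(\partial s)^{-1}\partial$, we get, as $s\uparrow s_c$,
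\begin{equation}\label{eq:limits}
|\partial s|\to0,\qquad \dot q_k=O(1),\qquad |\partial s|\,\ddot Q_\ell\to H_\ell,\qquad |\partial s|\,\ddot q_k\to\delta_k .
\end{equation}
In particular $\delta_k\geq0$.

\begin{prop}\label{prop:H}
With all parameters taken at $\alpha_c$, we have $H=h\circ\zeta$, where
\begin{equation}\label{eq:h}
h(z)=\frac{2(z^2+r)(z^2-1)^2}{\alpha^2(z^2-r)^3(\bar r-z^2)}.
\end{equation}
For $x\in(a,b)$,
\begin{equation}\label{eq:homog}
H(x+i0)+H(x-i0)+H(\nu-x)=0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:H2}
H_2=\nu-2\alpha+\alpha\,\frac{(1-r)(1+6r+r^2)}{2(1+r)^2}>0 .
\end{equation}
\end{prop}

\begin{proof}
Lemma~\ref{lem:critical} gives $\partial X=-z(z^2-\bar r)/(z^2-1)$. Differentiate the last expression of \eqref{eq:Omega} in $\alpha$, using $\partial\zeta=-(\partial X/X')(\zeta)$ and \eqref{eq:factor}. We find
\[
H(x)=-\frac d{dx}\,g(\zeta(x)),\qquad g(z)=\frac{2\,\partial X}{(z^2-1)X'}=\frac{2z}{\alpha(z^2-r)} .
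\]
This is \eqref{eq:h}, with $h=-g'/X'$.

The rational function $\sum_{X(z)=x}g(z)$ is bounded at infinity. Its only possible poles are the points $x_*\in\{b,\nu-b\}$. Near such a point it is $O(|x-x_*|^{-1/2})$, since the poles $\pm\sqrt r$ of $g$ are simple and are critical points of $X$. So it has no pole and is constant. Differentiating gives $\sum_{X(z)=x}h(z)=0$. As $h$ is even, \eqref{eq:homog} follows from Lemma~\ref{lem:cut}.

The residue in Proposition~\ref{prop:W} gives $\dot Q_2=(\nu/2-\alpha)^2+\alpha^2\gamma-(\alpha\gamma)^2/8$. Hence
\[
H_2=-\partial\dot Q_2=\nu-2\alpha-\alpha\gamma+\alpha(1-\gamma/4)(\bar r-1),
\]
which is \eqref{eq:H2}. It is positive because $\alpha<\nu/2$.
\end{proof}

We record the behavior of $H$ at the ends of the cut, uniformly in the direction of approach. Since $\sqrt{\bar r}$ is a simple zero of $X'$ and a simple pole of $h$, we have $H(x)=O(|x-a|^{-1/2})$ near $a$. Near $b$ there are two cases.
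\begin{itemize}
\item If $r=0$, then $b=\nu/2$, $x-b\sim\alpha\zeta^3$ and $H=O(|\zeta|^{-4})$. Hence $H(x)=O(|x-b|^{-4/3})$.
\item If $r>0$, then $b<\nu/2$. With $\chi=X''(\sqrt r)=2\alpha\sqrt r\,(3+r)/(1-r^2)$, we have $x-b\sim\chi(\zeta-\sqrt r)^2/2$ and $H\sim(\alpha\chi)^{-1}(\zeta-\sqrt r)^{-3}$. Hence $H(x)\sim\alpha^{-1}\sqrt{\chi/8}\,(x-b)^{-3/2}$.
\end{itemize}
In both cases, by \eqref{eq:ab},
\begin{equation}\label{eq:L}
L:=\lim_{x\to b}(x-b)R(x)H(x)=\frac{r^{1/4}}2\sqrt{\frac{(3+r)(A-B)}{1-r^2}} .
\end{equation}

\section{Root spin cluster in the IIPT}\label{sec:iipt}

\subsection{Clusters with a marked face}

Let $F_{\ell,k}$ be the derivative with respect to $q_k$ of the sum defining $Q_\ell$ in \eqref{eq:gasket}, the face weights being treated as independent variables:
\[
F_{\ell,k}=\sum_{\mathfrak m\in\mathcal M_\ell}s^{|V(\mathfrak m)|}\sum_{\substack{f\text{ inner}\\ \deg f=k}}\ \prod_{\substack{f'\text{ inner}\\ f'\neq f}}q_{\deg f'} .
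\]
It is a power series in $s$ with nonnegative coefficients. The cluster of a triangulation with $v$ vertices has fewer than $2v$ inner faces, so
\begin{equation}\label{eq:bound}
q_k\,F_{\ell,k}\leq2s\,\dot Q_\ell .
\end{equation}
As $q_k>0$, the series $F_{\ell,k}$ converges on $(0,s_c]$.

\begin{lemm}\label{lem:abel}
For every $\nu>0$, we have $\displaystyle 1-\theta(\nu)=\frac1{H_2}\sum_{k\geq1}\delta_k\,F_{2,k}(s_c)$.
\end{lemm}

\begin{proof}
Fix a finite map $\mathfrak m$ with at least one edge. The event $\{\mathfrak C=\mathfrak m\}$ is determined by a ball of fixed radius around the root, so $\mathbb P^\nu_n(\mathfrak C=\mathfrak m)\to\mathbb P^\nu_\infty(\mathfrak C=\mathfrak m)$. By \eqref{eq:Pn}, the ratio $\ddot{\mathcal Z}_{\mathfrak m}/\ddot{\mathcal Z}$ is an average of the numbers $\mathbb P_n^\nu(\mathfrak C=\mathfrak m)$, with weights proportional to $(n+2)(n+1)s^n[s^{n+2}]\mathcal Z$. By \eqref{eq:limits} and \eqref{eq:H2}, $\ddot{\mathcal Z}=\ddot Q_2-2$ tends to infinity as $s\uparrow s_c$, so the weight of each fixed $n$ tends to $0$. The ratio therefore tends to $\mathbb P^\nu_\infty(\mathfrak C=\mathfrak m)$.

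Now differentiate the product $\mathcal Z_{\mathfrak m}$ in \eqref{eq:gasket} twice. By \eqref{eq:limits}, the terms containing no $\ddot q_k$ stay bounded, and $\ddot q_k/\ddot{\mathcal Z}\to\delta_k/H_2$. Hence
\[
\mathbb P^\nu_\infty(\mathfrak C=\mathfrak m)=\frac{s_c^{|V(\mathfrak m)|}}{H_2}\sum_{f}\delta_{\deg f}\prod_{f'\neq f}q_{\deg f'}(s_c).
\]
It remains to sum over $\mathfrak m$ and to open the root edge. The one element of $\mathcal M_2$ that is not obtained in this way has no inner face, so it does not contribute to $F_{2,k}$.
\end{proof}

Set $x_0=(a+b)/2$. Then $(x+x_0)R(x)=x^2+O(1)$ at infinity. So, for any function $G(x)=G_1x^{-2}+G_2x^{-3}+\cdots$ holomorphic outside a disk,
\begin{equation}\label{eq:extract}
\frac1{2i\pi}\oint(x+x_0)R(x)G(x)\,dx=G_2
\end{equation}
on any large counterclockwise circle. The next lemma is a special case of the classical formula for maps of the cylinder, see~\cite{AJM} and~\cite[Theorem~3.2.1]{Eynard}. We include a proof.

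\begin{lemm}\label{lem:face}
For $k\geq1$ and $s\in(0,s_c]$,
\[
F_{2,k}=\frac1{2\pi}\int_a^b(x+x_0)\sqrt{(x-a)(b-x)}\;x^{k-1}\,dx .
\]
\end{lemm}

\begin{proof}
Both sides are analytic in $s$ on $(0,s_c)$ and continuous at $s_c$, so we may assume that $s$ is small. By \eqref{eq:bound}, the series $F(x)=\sum_{\ell\geq1}F_{\ell,k}x^{-\ell-1}$ converges for $|x|>b$, and in particular on $|x|=\varepsilon$. Tutte's equation holds for arbitrary face weights. Differentiating it in $q_k$ gives, with $F_{0,k}=0$,
\[
F_{\ell,k}=2\sum_{i+j=\ell-2}Q_iF_{j,k}+\sum_{j\geq1}q_jF_{\ell+j-2,k}+Q_{\ell+k-2}\qquad(\ell\geq1).
\]
This says that $(P-2W)F-x^{k-1}W$ has no negative powers in its Laurent expansion on $|x|=\varepsilon$. By \eqref{eq:M}, this function equals
\[
\tfrac12MR\,(2F+x^{k-1})-\tfrac12x^{k-1}P .
\]
As $s\to0$, the function $M$ tends to $1-x$ uniformly on $|x|=\varepsilon$, hence on the whole disk. So for small $s$ it has no zero there, and $R\,(2F+x^{k-1})$ extends holomorphically from the circle to the disk. By \eqref{eq:extract},
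\[
2F_{2,k}=-\frac1{2i\pi}\oint_{|x|=\varepsilon}(x+x_0)R(x)\,x^{k-1}dx .
\]
Shrink the contour onto $[a,b]$, where $R(x\pm i0)=\pm i\sqrt{(x-a)(b-x)}$, to conclude.
\end{proof}

\subsection{The percolation probability as a residue}

From now on, all parameters are taken at $\alpha_c$.

\begin{prop}\label{prop:residue}
For every $\nu>0$, we have $\theta(\nu)=(b+x_0)\,L/H_2$.
\end{prop}

\begin{proof}
Lemmas~\ref{lem:abel} and~\ref{lem:face} give
\begin{equation}\label{eq:integral}
\big(1-\theta(\nu)\big)H_2=\frac1{2\pi}\int_a^b(x+x_0)\sqrt{(x-a)(b-x)}\;H(\nu-x)\,dx .
\end{equation}
To justify the exchange of sum and integral, note that $\delta_k\geq0$ and $|a|\leq b$, so that on $(a,b)$
\[
\sum_{k\geq1}\delta_k|x|^{k-1}\sqrt{(x-a)(b-x)}\leq H(\nu-|x|)\sqrt{b^2-x^2}.
\]
The right-hand side is bounded if $r>0$, and is $O((b-|x|)^{-5/6})$ if $r=0$.

The function $\Psi(x)=(x+x_0)R(x)H(x)$ is holomorphic off $[a,b]$. By \eqref{eq:extract}, $\frac1{2i\pi}\oint\Psi=H_2$ on a large circle. Deform this circle into the two sides of the cut and two small circles around $a$ and $b$, and let the radii of the latter tend to $0$.
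\begin{itemize}
\item The two sides of the cut contribute
\[
-\frac1{2\pi}\int_a^b(x+x_0)\sqrt{(x-a)(b-x)}\,\big(H(x+i0)+H(x-i0)\big)\,dx .
\]
By \eqref{eq:homog} and \eqref{eq:integral}, this is $(1-\theta(\nu))H_2$.
\item The circle around $a$ contributes $0$, since $\Psi$ is bounded there.
\item The circle around $b$ contributes $\lim_{x\to b}(x-b)\Psi(x)=(b+x_0)L$, by \eqref{eq:L}.
\end{itemize}
Therefore $H_2=(1-\theta(\nu))H_2+(b+x_0)L$.
\end{proof}

\subsection{Explicit formula and critical exponent (proof of Theorem~\ref{th:main})}

\paragraph{Case $\nu\leq\nu_c$.} Lemma~\ref{lem:critical} gives $r=0$. Hence $L=0$ by \eqref{eq:L}, and $\theta(\nu)=0$.

\paragraph{Case $\nu>\nu_c$.} Now $r>0$ solves \eqref{eq:nur}, so $L>0$. Since $|a|\leq b$ and $a<b$, we also have $b+x_0\geq b>0$. Thus $\theta(\nu)>0$. By Lemma~\ref{lem:critical}, $2\nu/\alpha=N$. So \eqref{eq:ab} and \eqref{eq:H2} become
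\[
b+x_0=\frac\alpha2\,(N-A-3B),\qquad H_2=\frac\alpha2\Big(N-4+\frac{(1-r)(1+6r+r^2)}{(1+r)^2}\Big).
\]
Together with \eqref{eq:L} and Proposition~\ref{prop:residue}, this proves \eqref{eq:theta}.

\paragraph{Critical exponent.} As $\nu\to\nu_c^+$ we have $r\to0$, and \eqref{eq:nur} reads $7(\nu-1)^2=1+\frac{36}7r+O(r^2)$. Hence $r\sim\frac{7^{3/2}}{18}(\nu-\nu_c)$. Moreover $A\to3\sqrt3/2$, $B\to0$ and $N\to2+2\sqrt7$, so that
\[
\theta(\nu)\sim\frac{3^{5/4}}{2^{5/2}}\cdot\frac{4+4\sqrt7-3\sqrt3}{2\sqrt7-1}\;r^{1/4}\sim\kappa\,(\nu-\nu_c)^{1/4}.
\]
This completes the proof. \qed

\appendix
\section{Comparison with the original formula}\label{sec:compare}

This appendix is not used in the proof. The variables $t,U,V,K$ of~\cite{AM} correspond to ours through
\[
s=(\nu t)^3,\qquad \alpha=\frac{\nu-(\nu+1)U}2,\qquad z=\frac{1-V}{1+V},\qquad r=\frac{3K^2+4K-1}{K^2+4K+5},
\]
the last relation being for $\nu\geq\nu_c$ and $s=s_c$. Set
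\begin{gather*}
u=8\sqrt2\,(K+1)(K+2)^{3/2},\qquad v=(3K^2+4K-1)^{3/2}(K^2+4K+5)^{1/2},\\
w=8(K+1)(K^3+3K^2+9K+11).
\end{gather*}
Then \eqref{eq:theta} becomes
\[
\theta(\nu)=\frac{r^{1/4}}{2(K^2+4K+1)(7K^2+20K+15)}\left(\frac{3K^2+8K+7}{(3-K^2)^3}\right)^{1/2}\left[\frac{(u-v)(w-u-3v)^2}{8}\right]^{1/2}.
\]
Expanding the square bracket gives the long bracket in the formula at the end of~\cite[Section~6.2]{AM}. The two formulas agree up to two misprints in the January 2022 version of that paper. Its left-hand side reads $|\mathfrak C|<\infty$ in place of $|\mathfrak C|=\infty$. Its right-hand side has an extra factor $(K+1)^{1/2}$, with which it would exceed $1$ at $\nu=3$, where $K=1$, $r=3/5$ and $\theta\approx0.9917$.

The constant stated in~\cite[Theorem~1.1]{AM} is not affected. Using $\sqrt{3+2\sqrt3}=3^{1/4}(1+\sqrt3)/\sqrt2$, one finds that their expression for $\kappa$ and ours both equal
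\[
\frac{6^{1/4}\,7^{3/8}}{72}\big(20\sqrt3+4\sqrt{21}-6\sqrt7-3\big).
\]

\end{document}
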